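\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ri}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Photon pairs, central elements, and EPR averages:\\ The exact extent of representation independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Czachor showed that the EPR average for one photon pair has the form $\pm p\cos2(\alpha-\beta)$ both in the Fock representation and in the reducible $N$-oscillator representations of the harmonic oscillator Lie algebra, with $p$ independent of $N$. Here the cosine law is proved for every representation possessing a vacuum, for any number $n$ of pairs, and for overlapping or moving detectors. The amplitude ceases to be universal at $n=2$. For two separated beams the amplitudes allowed by the $N$-oscillator representation fill exactly the interval $[n+n(n-1)/(2\lfloor N/2\rfloor+1),\,n(n+2)/3]$, whereas in Fock space they come arbitrarily close to $n$. Two pairs provide a complete test: a representation that reproduces the standard four-photon averages reproduces the polarization statistics for all $n$, and we characterize all such representations. Bell's inequality is violated in every representation and for every $n$.
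\end{abstract}

\section{Introduction}

The correlations discussed by Einstein, Podolsky and Rosen (EPR) \cite{EPR} and by Bell \cite{Bell} are usually computed for photons in Fock space. The oscillator algebra has other representations, in which the commutator of two amplitudes is a nontrivial central operator. Czachor proposed to quantize light in a family of them, built from $N$ oscillators of indefinite frequency \cite{C00,CW}. In \cite{C10} he computed the EPR average for one pair, antisymmetric in helicities and in momenta. It agreed with the Fock result up to a cutoff function and did not depend on $N>1$. He concluded that such averages are of no practical use in selecting a representation.

Wrzask \cite{W} extended the calculation to the four Bell states and to Lorentz-transformed detectors, again for one pair and the same family. The norms of her states contain a $1/N$ term coming from equal momenta, which disappears for separated beams. Paw{\l}owski and Czachor \cite{PC} treated a one-photon problem with unspecified central elements. Spectral decomposition of these elements in the $N$-oscillator case appears there and in the analysis of Rabi oscillations \cite{WC}, which offers a test of finite $N$ in cavities. We borrow this idea.

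The present paper determines what survives of the result of \cite{C10} when both the representation and the number of pairs are arbitrary. The angular dependence always survives. For $n$ pairs emitted into two separated beams the average is $-p_n\cos2(\alpha-\beta)$ with $p_1=1$. For $n\ge2$ the possible amplitudes are exactly
\begin{align}
n<p_n&\le\frac{n(n+2)}3&&\text{(Fock representation)},\label{rangeF}\\
n+\frac{n(n-1)}{2\lfloor N/2\rfloor+1}\le p_n&\le\frac{n(n+2)}3&&\text{($N$ oscillators, $N\ge2$)}.\label{rangeN}
\end{align}
The gap in (\ref{rangeN}) cannot be closed by any choice of the pair wave function or of the vacuum. EPR averages therefore do distinguish the representations, and no knowledge of the cutoff is needed.

Several Fock-space ingredients are known. Single-mode down-conversion gives spin-$n/2$ singlets \cite{KB}, and multimode Stokes correlations were studied in \cite{Gatti}. One parameter interpolates between two independent pairs and an entangled four-photon state \cite{Ou,Ried,Tsu}. Multi-pair norms are complete symmetric polynomials \cite{Law}, and parity measurements violate Bell's inequality for large spins or many pairs \cite{Peres,Poh}. The new results are the extension to all representations, the sharp finite-$N$ bounds, and the characterization in Sec.~6.

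Sec.~2 reduces calculations in any representation to calculations with ordinary oscillators. Sec.~3 derives the cosine law. In Sec.~4 we find the full counting statistics for two beams and a Bell violation. Sec.~5 proves (\ref{rangeF})--(\ref{rangeN}) and sharpens the four-photon bound for the vacuum used in \cite{C10}. Sec.~6 identifies the representations that imitate the standard one. Sec.~7 relaxes the assumptions on sources and detectors. Two technical points are left to the Appendices.

\section{Oscillator algebra in an arbitrary representation: Preliminaries}

\subsection{Smeared operators and vacuum}

Integrate the photon operators of \cite{C10} over bounded Borel sets $\Delta$ of wave vectors, and over the internal variable $\bm R$. The resulting operators are additive in $\Delta$ and obey
\begin{align}
[a_s(\Delta),a_{s'}(\Delta')^\dag]&=\delta_{ss'}I(\Delta\cap\Delta'),\qquad [a_s(\Delta),a_{s'}(\Delta')]=0,\label{alg1}\\
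[n_s(\Delta),a_{s'}(\Delta')^\dag]&=\delta_{ss'}a_s(\Delta\cap\Delta')^\dag.\label{alg2}
\end{align}
Here $I$ and $n_s$ are Hermitian and $I$ is central. The labels $s,s'$ run over a polarization basis. We use the helicities $\pm$ and the linear polarizations $\theta$, $\theta^\perp=\theta+\pi/2$, where $a_\theta=(e^{\ri\theta}a_++e^{-\ri\theta}a_-)/\sqrt2$.

A {\it representation with vacuum\/} is any realization of these relations on a common invariant domain containing a unit vector $|0\rangle$ annihilated by all $a_s$ and $n_s$. Nothing else is assumed. In particular, $I(\Delta)$ may be unbounded.

We work with finitely many disjoint cells $\Delta_i$, on which wave functions and polarizer angles are constant, and write $a_{is}=a_s(\Delta_i)$, $I_i=I(\Delta_i)$. Appendix A passes to continuous wave functions of compact support and to measurable angles.

\subsection{Reduction to ordinary oscillators}

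For a polynomial $q$ in real variables $x_i$ put
\[
E[q]=\langle0|q(I_1,I_2,\dots)|0\rangle .
\]
For a polynomial $P(x,\zeta)$ let $|P\rangle=P(I,a^\dag)|0\rangle$. By (\ref{alg1})--(\ref{alg2}), $a_{is}$ acts on $P$ as $x_i\partial/\partial\zeta_{is}$, and $n_s(\Delta_i)$ acts as ${\cal N}=\zeta_{is}\partial/\partial\zeta_{is}$. Hence
\begin{equation}
\langle q\zeta^m|q'\zeta^{m'}\rangle=\delta_{mm'}\,E\Big[\bar q\,q'\prod_{i,s}m_{is}!\,x_i^{m_{is}}\Big].\label{prod}
\end{equation}
If number operators are given in one basis only, $\cal N$ defines them in the others. Indeed, $\cal N$ is symmetric with respect to (\ref{prod}), so $|P\rangle=0$ implies $\langle{\cal N}P|{\cal N}P\rangle=\langle P|{\cal N}^2P\rangle=0$.

The expression under $E$ in (\ref{prod}) is the Fock scalar product for
\begin{equation}
a_{is}=\sqrt{x_i}\,b_{is},\qquad n_s(\Delta_i)=b_{is}^\dag b_{is},\qquad [b_{is},b_{js'}^\dag]=\delta_{ij}\delta_{ss'},\label{sub}
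\end{equation}
with positive numbers $x_i$. We obtain the following rule.

{\it To find the vacuum average of a product of generators in any representation, compute it with (\ref{sub}) and apply $E$ to the resulting polynomial in $x$.}

Since (\ref{prod}) is a scalar product, every monomial $x^m$ and every polynomial $q$ satisfy
\begin{equation}
E[x^m|q|^2]\ge0.\label{pos}
\end{equation}

\subsection{Fock and $N$-oscillator representations}

In the Fock representation $E$ is evaluation at $x_i=\mu(\Delta_i)$. Here $d\mu=Z\,dk$ with $dk$ the invariant measure. We also allow $Z$ to depend on $\bm k$, which includes a cutoff. We call this the {\it standard theory with measure\/} $\mu$.

In the $N$-oscillator representation each oscillator carries its own momentum variable $\bm k_u$, and $I(\Delta)$ is multiplication by
\begin{equation}
\frac1N\sum_{u=1}^N1_\Delta(\bm k_u).\label{IN}
\end{equation}
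So $E$ is the average over the probability distribution of $(\bm k_1,\dots,\bm k_N)$ in the chosen vacuum, and at most $N$ of the $x_i$ are nonzero at once. In the {\it condensate\/} vacuum $|0,1\rangle^{\otimes N}$ of \cite{C10} the $\bm k_u$ are independent, with law $d\mu=|O_0(\bm k)|^2dk$.

\section{EPR averages for $n$ pairs --- arbitrary representation}

\subsection{The cosine law}

The pair operator of \cite{C10} and the polarization observables are
\begin{align}
\Psi&=\sum_{ij}\psi_{ij}\,a_{i+}^\dag a_{j-}^\dag,\qquad\psi_{ij}=-\psi_{ji},\\
Y_\alpha&=\sum_{i\in\Omega}\big(n_{\alpha_i}(\Delta_i)-n_{\alpha_i^\perp}(\Delta_i)\big),\qquad
Y'_\beta=\sum_{j\in\Omega'}\big(n_{\beta_j}(\Delta_j)-n_{\beta_j^\perp}(\Delta_j)\big).
\end{align}
The detector windows $\Omega,\Omega'$ are unions of cells and may overlap. We write $\langle\cdot\rangle_n$ for the normalized average in $\Psi^n|0\rangle$, and assume this vector is nonzero.

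Make the substitution (\ref{sub}), and put $A_{ij}=\sqrt{x_ix_j}\,\psi_{ij}$, $K=AA^\dag$, $S_i=b_{i+}^\dag b_{i-}$. Then
\[
Y_\alpha=\sum_{i\in\Omega}\big(e^{-2\ri\alpha_i}S_i+e^{2\ri\alpha_i}S_i^\dag\big).
\]
For small $z>0$, the singular value decomposition of $A$ turns $e^{\sqrt z\Psi}|0\rangle$ into a product of two-mode squeezed states. Its squared norm is
\begin{equation}
D(z)=\det(1-zK)^{-1}=\sum_nD_nz^n,\qquad D_n=\big\|\Psi^n|0\rangle\big\|^2/n!^2,
\end{equation}
and its nonzero normalized contractions, up to conjugation and ordering, are
\begin{align*}
\langle b_{j\pm}^\dag b_{i\pm}\rangle&=G_{ij},&G&=zK(1-zK)^{-1},\\
\langle b_{i+}b_{j-}\rangle&=F_{ij},&F&=\sqrt z\,(1-zK)^{-1}A.
\end{align*}
Both helicities have the same $G$ because $A^T=-A$ gives $A^T\bar A=K$. For the same reason $F^T=-F$. Wick's theorem yields $\langle S_jS_i\rangle=0$ and
\begin{align}
\langle S_j^\dag S_i\rangle=\langle S_jS_i^\dag\rangle&=G_{ij}(\delta_{ij}+G_{ji})+\bar F_{ij}F_{ji}\nonumber\\
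&=\delta_{ij}G_{ii}+|G_{ij}|^2-|F_{ij}|^2=:C_{ij}(z).\label{C}
\end{align}
The observables conserve photon number, so the $n$-pair contribution is the coefficient $c^{(n)}_{ij}$ of $z^n$ in $D(z)C_{ij}(z)$. It is a real polynomial in $x$. The rule of Sec.~2.2 gives our first result.

{\it In every representation with vacuum, and for every $n\ge1$,}
\begin{equation}
\langle Y'_\beta Y_\alpha\rangle_n=\frac2{E[D_n]}\sum_{i\in\Omega}\sum_{j\in\Omega'}E[c^{(n)}_{ij}]\cos2(\alpha_i-\beta_j).\label{main}
\end{equation}
{\it For momentum-independent angles this is a constant times $\cos2(\alpha-\beta)$.}

\subsection{One pair and moving detectors}

For $n=1$,
\[
c^{(1)}_{ij}=\delta_{ij}\sum_l|\psi_{il}|^2x_ix_l-|\psi_{ij}|^2x_ix_j,\qquad D_1=\sum_{ij}|\psi_{ij}|^2x_ix_j .
\]
Since $\psi_{ii}=0$, only the moments $E[x_ix_j]$ with $i\ne j$ occur. In the condensate they equal $(1-1/N)\mu(\Delta_i)\mu(\Delta_j)$. The factor $1-1/N$ cancels, and we recover the averages of Sec.~8 of \cite{C10}, including those for overlapping windows.

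A Lorentz transformation $\Lambda$ of a detector replaces $\Omega$ by $\Lambda^{-1}\Omega$ and $\alpha$ by $\alpha+2\Theta(\Lambda,\bm{\Lambda k})$, where $\Theta$ is the Wigner phase \cite{C10}. So (\ref{main}) covers independent motions of the two detectors. The average keeps the form $p\cos[2(\alpha-\beta)+\varphi]$, with $p$ and $\varphi$ independent of the settings $\alpha,\beta$.

\section{Two separated beams}

From now on $\Omega\cap\Omega'=\emptyset$, the angles are constant, and each pair has one photon in each window. Indices $i$ refer to $\Omega$ and indices $j$ to $\Omega'$, and we rename the variables of $\Omega'$ as $y_j$. Then
\begin{equation}
\Psi=\sum_{ij}T_{ij}b_{i+}^\dag b_{j-}^\dag-\sum_{ij}T_{ij}b_{i-}^\dag b_{j+}^\dag=\Psi_1-\Psi_2,\qquad T_{ij}=\sqrt{x_iy_j}\,\psi_{ij},\label{beams}
\end{equation}
with an arbitrary rectangular matrix $\psi$. Let $\rho=TT^\dag$ have eigenvalues $\lambda_1\ge\lambda_2\ge\dots$, and define
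\[
t_l=\tr\rho^l,\qquad\det(1-z\rho)^{-1}=\sum_mh_mz^m .
\]
Thus $h_m$ is the complete symmetric polynomial of degree $m$ in the eigenvalues, and $D(z)=\det(1-z\rho)^{-2}$.

\subsection{Joint counting statistics}

The operators $\Psi_1$ and $\Psi_2$ act on different modes, and $\|\Psi_{1,2}^m|0\rangle\|^2=m!^2h_m$. By the binomial formula, $m$ of the $n$ photons in $\Omega$ have positive helicity with probability
\begin{equation}
P_n(m)=\frac{E[h_mh_{n-m}]}{E[D_n]}.\label{P}
\end{equation}

The Stokes operators $\bm J=\frac12\big(Y_0,\,Y_{\pi/4},\,n_+(\Omega)-n_-(\Omega)\big)$ and their counterparts $\bm J'$ are two commuting angular momenta, with $Y_\alpha=2(J_1\cos2\alpha+J_2\sin2\alpha)$. The sum $\bm J+\bm J'$ annihilates $\Psi^n|0\rangle$, because (\ref{beams}) is SU(2) invariant. The normalized state is therefore an orthogonal sum over $J=n/2,n/2-1,\dots$ of the singlet of two spins $J$, tensored with a multiplicity vector of squared norm $w_J$.

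In a singlet all $2J+1$ projections are equally likely. Setting $P_n(n+1)=0$, we get $w_J/(2J+1)=P_n(\frac n2+J)-P_n(\frac n2+J+1)$. In terms of Wigner's rotation matrices, the complete statistics in any representation is
\begin{multline}
{\rm Prob}(Y_\alpha=2M,\,Y'_\beta=2M')\\
=\sum_J\Big[P_n\big(\tfrac n2+J\big)-P_n\big(\tfrac n2+J+1\big)\Big]\,d^J_{M,-M'}(2\alpha-2\beta)^2.\label{joint}
\end{multline}
In particular $\langle Y'_\beta Y_\alpha\rangle_n=-p_n\cos2(\alpha-\beta)$, where
\begin{equation}
p_n=\langle Y_\alpha^2\rangle_n=\sum_m(2m-n)^2P_n(m)=\frac43\sum_Jw_JJ(J+1)\le\frac{n(n+2)}3.\label{upper}
\end{equation}

Another expression follows from (\ref{main}) with both windows equal to $\Omega$. On this block $F=0$ and $G=z\rho(1-z\rho)^{-1}$. Using $2D\tr G=z\,dD/dz$ we find
\begin{equation}
p_n=n+\frac2{E[D_n]}\sum_{l=2}^n(l-1)E[D_{n-l}\,t_l].\label{pn}
\end{equation}
By (\ref{prod}), $D_{n-l}$ has nonnegative coefficients. The trace $t_l$ is the sum of squared moduli of the entries of the product $TT^\dag T\cdots$ of $l$ factors. Each entry is a polynomial times the square root of a monomial. So (\ref{pos}) applies to every term of (\ref{pn}), and {\it in every representation $n\le p_n\le n(n+2)/3$.}

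\subsection{Violation of Bell's inequality}

As in \cite{Peres,Poh}, take the parities $\Pi_\alpha=(-1)^{n_{\alpha^\perp}(\Omega)}$ and $\Pi'_\beta=(-1)^{n_\beta(\Omega')}$. On our state $n_\beta(\Omega')=n_{\beta^\perp}(\Omega)$, so $\langle\Pi_\alpha\Pi'_\beta\rangle_n=\langle\Pi_\alpha\Pi_\beta\rangle_n$. The operator $\Pi_\alpha$ reflects the polarization of each photon in $\Omega$ about the axis $\alpha$. Two reflections give a rotation by $2(\alpha-\beta)$, which is diagonal in helicity. Since $P_n(m)=P_n(n-m)$,
\[
\langle\Pi_\alpha\Pi'_\beta\rangle_n=\sum_mP_n(m)\cos[2(\alpha-\beta)(2m-n)].
\]
For $\alpha\in\{0,\theta\}$ and $\beta=\pm\theta/2$, the Clauser-Horne-Shimony-Holt combination \cite{CHSH} is the mean of $3\cos\xi-\cos3\xi$, with $\xi=\theta(2m-n)$. The Taylor bounds $1-\xi^2/2\le\cos\xi\le1-\xi^2/2+\xi^4/24$ give
\[
3\cos\xi-\cos3\xi\ge2+3\xi^2-\tfrac{27}8\xi^4 .
\]
Choose $\theta=2/(3n)$. Then $\xi^2\le4/9$, so the right side is at least $2+\frac32\xi^2$, and
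\begin{equation}
{\rm CHSH}\ge2+\frac{2p_n}{3n^2}\ge2+\frac2{3n}.\label{chsh}
\end{equation}
{\it Settings that depend only on $n$ violate Bell's inequality for every two-beam source in every representation.}

\section{The amplitude in $N$-oscillator representations}

\subsection{Arbitrary vacuum: The exact range}

By (\ref{IN}), the numbers of nonzero rows and nonzero columns of $T$ add up to at most $N$. So for every configuration of the oscillators
\begin{equation}
{\rm rank}\,\rho\le r=\lfloor N/2\rfloor.\label{rank}
\end{equation}
For $r$ equal eigenvalues, (\ref{P}) reduces to
\[
Q(m)=\binom{m+r-1}m\binom{n-m+r-1}{n-m}\Big/\binom{n+2r-1}n .
\]
Appendix B shows that for any $r$ nonnegative eigenvalues $h_mh_{n-m}/Q(m)$ is a nondecreasing function of $|2m-n|$. Averaging preserves this property, so $L(m)=P_n(m)/Q(m)$ has it too. For any other such function $\phi$,
\begin{align*}
&\sum_m\phi(m)\big(P_n(m)-Q(m)\big)\\
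&\qquad=\frac12\sum_{m,m'}Q(m)Q(m')\big(\phi(m)-\phi(m')\big)\big(L(m)-L(m')\big)\ge0.
\end{align*}
Thus all tail probabilities of $|Y_\alpha|$ are at least those given by $Q$. Taking $\phi=(2m-n)^2$, whose $Q$-average is computed in Appendix B, we arrive at
\begin{equation}
p_n\ge n+\frac{n(n-1)}{2r+1}.\label{bound}
\end{equation}

To see that this is sharp, take $r$ cells in each window. Choose the vacuum as a symmetrized product of one-oscillator vacua, one supported in each cell. For odd $N$ the last one is supported outside the windows. Then $x_i=y_j=1/N$. For $\psi={\rm diag}(1,\tau,\dots,\tau)$, $0\le\tau\le1$, the amplitude is continuous in $\tau$. At $\tau=1$ we have equality in (\ref{bound}). At $\tau=0$ the distribution $P_n$ is uniform and we have equality in (\ref{upper}).

In Fock space the same matrices, on cells of equal measure, are available for every $r$. Moreover, (\ref{pn}) gives $p_n>n$ there for $n\ge2$. We have proved the second result.

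{\it For $n\ge2$, as the source and the vacuum vary, $p_n$ takes exactly the values (\ref{rangeF}) in Fock space and exactly the values (\ref{rangeN}) in the $N$-oscillator representation.}

A value of $p_n$ thus implies $N\ge n(n-1)/(p_n-n)-1$. Also, (\ref{bound}) gives $p_n\ge n^2/(N+1)$. The violation in (\ref{chsh}) is then at least $2/[3(N+1)]$, uniformly in $n$.

\subsection{Condensate vacuum: Two pairs}

Since $D_2=2t_1^2+t_2$, Eq.~(\ref{pn}) reads
\begin{equation}
p_2=2+\frac{2\kappa}{2+\kappa},\qquad\kappa=\frac{E[t_2]}{E[t_1^2]}.\label{p2}
\end{equation}
Regard $\psi$ as a function on $\Omega\times\Omega'$, extended by zero and normalized by $\iint|\psi|^2d\mu\,d\mu=1$. Denote by $\kappa_\infty\in(0,1]$ the value of $\kappa$ in the standard theory with measure $\mu$; it is the inverse Schmidt number of $\psi$. Writing $\psi^{uv}=\psi(\bm k_u,\bm k_v)$, we have
\[
N^4t_1^2=\sum_{uvu'v'}|\psi^{uv}|^2|\psi^{u'v'}|^2,\qquad
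N^4t_2=\sum_{uvu'v'}\psi^{uv}\,\overline{\psi^{u'v}}\,\psi^{u'v'}\,\overline{\psi^{uv'}} .
\]
In a nonzero term no row label equals a column label, because the windows are disjoint. The remaining coincidences are $u=u'$ and $v=v'$, and under either of them the two summands agree. With $(N)_l=N(N-1)\cdots(N-l+1)$, independence gives
\begin{align*}
N^4E[t_1^2]&=(N)_4+(N)_3B_1+(N)_2B_2,\\
N^4E[t_2]&=(N)_4\,\kappa_\infty+(N)_3B_1+(N)_2B_2,
\end{align*}
where $B_2=\iint|\psi|^4d\mu\,d\mu$ and
\[
B_1=\int d\mu(\bm k)\Big[\int d\mu(\bm k')|\psi|^2\Big]^2+\int d\mu(\bm k')\Big[\int d\mu(\bm k)|\psi|^2\Big]^2 .
\]
The exact dependence on $N\ge2$ is therefore
\begin{equation}
1-\kappa=(1-\kappa_\infty)\,\frac{(N-2)(N-3)}{(N-2)(N-3)+(N-2)B_1+B_2}.\label{kappa}
\end{equation}
{\it Finite $N$ strictly increases the four-photon amplitude, unless $\psi$ is a product function.}

Put $\nu=\mu(\Omega)$, $\nu'=\mu(\Omega')$. The Cauchy-Schwarz inequality gives $B_1\ge1/\nu+1/\nu'$ and $B_2\ge1/(\nu\nu')$, with equalities for constant $|\psi|$. Divide each window into $d$ cells of equal measure and let $\psi$ be proportional to the $d\times d$ Fourier matrix. Then $|\psi|$ is constant and $\kappa_\infty=1/d$ is arbitrarily small. Rank-one matrices give $\kappa=1$, and the set of nonzero matrices is connected. So for $N\ge4$ the exact range in a given condensate is
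\begin{equation}
0\le1-\kappa<\frac{(N-2)(N-3)}{(N-2)(N-3)+(N-2)(1/\nu+1/\nu')+1/(\nu\nu')}.
\end{equation}
Since $\nu+\nu'\le1$, the right side is largest at $\nu=\nu'=1/2$. This gives $\kappa>4(N-1)/(N^2-N+2)$. {\it Every condensate with $N\ge4$ therefore satisfies}
\begin{equation}
p_2>2+\frac{4(N-1)}{N(N+1)},\label{cond}
\end{equation}
{\it and the constant is optimal.} For large $N$ the gap is twice that in (\ref{bound}). For $n\ge3$ the bound (\ref{bound}) holds in condensates too, but we have not found the best constant within this subclass of vacua.

\subsection{Condensate vacuum: Many pairs}

Fix $N\ge2$ and a nonzero matrix $\psi$ on cells of positive measure. The variables $(x,y)$ take finitely many values, and
\[
\lambda_1\le t_1\le\lambda_*=N^{-2}\lfloor N/2\rfloor\lceil N/2\rceil\max|\psi_{ij}|^2 .
\]
The value $\lambda_1=\lambda_*$ has positive probability: it occurs when the oscillators are split as evenly as possible between two cells that maximize $|\psi_{ij}|$. Whenever $\lambda_1=\lambda_*$ the rank is one, so $h_mh_{n-m}=\lambda_*^n$ for all $m$. Other configurations contribute exponentially less. Hence
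\begin{equation}
p_n=\frac{n(n+2)}3-o(1),\qquad n\to\infty .
\end{equation}
In the standard theory the Fourier matrix of Sec.~5.2 gives $p_n=n+n(n-1)/(2d+1)$. The ratio of the two predictions tends to $(2d+1)/3$, so for $d>1$ the limits $N\to\infty$ and $n\to\infty$ of $p_n/n^2$ do not commute.

\section{Problem of representations that imitate the standard one}

We return to an arbitrary representation. Let $W=I(\Omega)I(\Omega')$ and assume $W|0\rangle\ne0$, since otherwise all two-pair states vanish. Fix a standard theory with $\nu,\nu'>0$, and suppose that the representation reproduces its four-photon amplitudes.

Split each window into two cells of positive measure. Put $u_i=x_i/\mu(\Delta_i)$, $v_j=y_j/\mu(\Delta'_j)$, and
\begin{equation}
\psi_{ij}=\frac{(-1)^{(i-1)(j-1)}}{\sqrt{\mu(\Delta_i)\mu(\Delta'_j)}},\qquad i,j=1,2.\label{had}
\end{equation}
Then $t_1=(u_1+u_2)(v_1+v_2)$ and $\det\rho=4u_1u_2v_1v_2$, so
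\begin{equation}
2t_2-t_1^2=t_1^2-4\det\rho=(u_1-u_2)^2(v_1+v_2)^2+4u_1u_2(v_1-v_2)^2.\label{sos}
\end{equation}
By (\ref{pos}), $\kappa\ge1/2$, that is $p_2\ge12/5$, in every representation. The standard theory has $u_i=v_j=1$ and attains equality.

Equality in our representation forces $E[(u_1-u_2)^2v_j^2]=0$, again by (\ref{pos}). So $(u_1-u_2)I(\Omega')|0\rangle=0$, where $u_i$ now denotes the corresponding operator. For any $\Delta'\subset\Omega'$, Eq.~(\ref{pos}) gives
\[
\|(u_1-u_2)I(\Delta')|0\rangle\|\le\|(u_1-u_2)I(\Omega')|0\rangle\|=0 .
\]
Now $I(\Omega)/\nu$ is a convex combination of $u_1$ and $u_2$, and the roles of the two windows can be exchanged. We conclude that
\begin{equation}
\begin{aligned}
\Big(I(\Delta)-\frac{\mu(\Delta)}{\nu}I(\Omega)\Big)I(\Delta')|0\rangle&=0,\\
\Big(I(\Delta')-\frac{\mu(\Delta')}{\nu'}I(\Omega')\Big)I(\Delta)|0\rangle&=0
\end{aligned}\label{rigid}
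\end{equation}
for all $\Delta\subset\Omega$, $\Delta'\subset\Omega'$. Sets of zero or full measure are included by additivity, being differences or disjoint unions of sets of intermediate measure.

Conversely, assume (\ref{rigid}). The polynomial $h_mh_{n-m}$ is homogeneous of degree $n$ in $x$ and of degree $n$ in $y$. Under $E$ we may first replace each $x_i$ by $\mu(\Delta_i)I(\Omega)/\nu$, and then each $y_j$ by $\mu(\Delta_j')I(\Omega')/\nu'$. This gives
\[
E[h_mh_{n-m}]=\frac{E[W^n]}{(\nu\nu')^n}\,\big(h_mh_{n-m}\big)_{\rm standard}.
\]
The prefactor is positive. Indeed, $E[W^l(W-c)^2]\ge0$ for all real $c$ implies $E[W^{l+1}]^2\le E[W^l]E[W^{l+2}]$, and $E[W^2]>0$. The prefactor thus cancels in (\ref{P}), and we have the third result.

{\it The following statements are equivalent:
\begin{enumerate}
\item $p_2=12/5$ for all sources of the form (\ref{had}).
\item The central elements satisfy (\ref{rigid}).
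\item For every two-beam source and every $n$, the statistics (\ref{joint}) are those of the standard theory with measure $\mu$.
\end{enumerate}}

Fluctuations of the total weights $I(\Omega)$ and $I(\Omega')$ are invisible at fixed $n$. Every other departure that is visible for some number of pairs is already visible for two.

\section{Remarks on more general sources and detectors}

So far we have used the ideal counters of \cite{C10} and the states $\Psi^n|0\rangle$. Finite-$N$ bounds persist without these assumptions. The operators in (\ref{alg1})--(\ref{alg2}) commute with the $\bm k_u$, so each configuration of the oscillators can be treated separately.

\subsection{High gain and inefficient counters}

In a fixed configuration, $e^{g(\Psi-\Psi^\dag)}|0\rangle$ is a product of two-mode squeezed states. Its $n$-pair part is proportional to the state of Sec.~4 with $\lambda_l$ replaced by $\tanh^2(g\sqrt{\lambda_l})$. The proof of (\ref{bound}) used only (\ref{rank}) and positivity of the weights. So (\ref{bound}) holds at any gain $g$, and for mixtures of such sources.

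In each configuration the two polarizations in $\Omega$ are independent thermal fields with a common occupation matrix $G$ of rank at most $r$. Let the counters have polarization-independent efficiencies $\eta={\rm diag}(\eta_i)$. These may depend on the configuration, as they do if one counts with $a^\dag a$ in place of $n_s$. By Wick's theorem the registered counts satisfy
\[
\langle n_\alpha n_{\alpha^\perp}\rangle=E[(\tr\eta G)^2],\qquad
\langle n_\alpha(n_\alpha-1)\rangle=E\big[(\tr\eta G)^2+\tr(\eta G\eta G)\big].
\]
The matrix $\eta G$ has at most $r$ nonzero eigenvalues, all positive. Hence
\begin{equation}
\langle n_\alpha(n_\alpha-1)\rangle\ge\Big(1+\frac1{\lfloor N/2\rfloor}\Big)\langle n_\alpha n_{\alpha^\perp}\rangle .
\end{equation}
In Fock space the excess over 1 is the inverse effective number of modes \cite{Christ}, which can be arbitrarily small. We make no comparison with experimental data here.

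\subsection{Arbitrary states and many observers}

Let $M$ observers have pairwise disjoint windows. Observer $l$ measures $\pm1$-valued observables $A_l,A'_l$ built from field operators in that window. Define Hermitian operators ${\cal B},{\cal B}'$ by
\[
{\cal B}+\ri{\cal B}'=(1+\ri)\prod_{l=1}^M\frac{A_l+\ri A'_l}{1+\ri}.
\]
These are the Mermin-Klyshko operators. Local models give averages at most 1. The quantum maximum is $2^{(M-1)/2}$, attained on Greenberger-Horne-Zeilinger states \cite{Mermin,WW}.

In a fixed configuration at most $N$ windows contain an oscillator. For an empty window $A_l$ and $A_l'$ are numbers $\pm1$, so its factor is a power of $\ri$. Up to sign, $\cal B$ is then 1 or a Mermin-Klyshko operator for at most $N$ observers. Consequently {\it every state of the $N$-oscillator representation satisfies}
\begin{equation}
|\langle{\cal B}\rangle|\le2^{(\min(M,N)-1)/2}.
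\end{equation}
The bound is attained by $\big(\prod_la_+(\Omega_l)^\dag+\prod_la_-(\Omega_l)^\dag\big)|0\rangle$, with the products over $\min(M,N)$ windows of positive condensate measure, when the other observers always answer $+1$. Indeed, the common factor $E[\prod_lx_l]>0$ cancels and leaves the Fock average.

\section*{Appendices}
\appendix

\section{Continuous wave functions and angles}

Let the cells lie in a fixed bounded set $X$. Consider a vector
\[
\sum f(i_1s_1,\dots,i_{2n}s_{2n})\,a^\dag_{i_1s_1}\cdots a^\dag_{i_{2n}s_{2n}}|0\rangle
\]
with symmetric $f$. By (\ref{prod}) and (\ref{pos}), its squared norm is
\[
(2n)!\sum|f|^2E[x_{i_1}\cdots x_{i_{2n}}]\le(2n)!\,4^n\sup|f|^2\,\langle0|I(X)^{2n}|0\rangle .
\]
The constant does not depend on the cells, and refining the cells does not change the vector. A number operator acts on $f$ as a sum of $2n$ matrices of size $2\times2$, which depend continuously on the angles.

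Let step functions converge uniformly to $\psi$, $\alpha$ and $\beta$. By the estimate above, $\Psi^n|0\rangle$ converges in norm, as does its image under any polynomial in number operators. The limits do not depend on the approximation. At fixed $n$, parities and counting projectors are such polynomials. So the averages and probabilities converge whenever the limiting state is nonzero, and identities and non-strict inequalities pass to the limit.

This covers uniformly continuous $\psi$ on bounded sets and all measurable angles. The strict inequalities persist, because they follow from (\ref{pn}) and (\ref{kappa}) together with $\kappa_\infty>0$.

\section{An inequality for complete symmetric polynomials}

Let $d\sigma$ be the uniform probability measure on the simplex $s_l\ge0$, $s_1+\dots+s_r=1$. Dirichlet's integral is
\[
\int\prod_ls_l^{m_l}d\sigma=\frac{(r-1)!\,\prod_lm_l!}{(m+r-1)!},\qquad m=\sum_lm_l .
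\]
Together with the multinomial formula it gives the classical representation (cf.~\cite{HLP})
\[
h_m=\binom{m+r-1}m\int(\lambda\cdot s)^m\,d\sigma(s).
\]
Put $U=\lambda\cdot s$ and $V=\lambda\cdot s'$. Symmetrizing in $s$ and $s'$, we get
\[
\frac{h_mh_{n-m}}{Q(m)}=\binom{n+2r-1}n\iint(UV)^{n/2}\cosh\Big[\Big(m-\frac n2\Big)\ln\frac UV\Big]d\sigma(s)\,d\sigma(s').
\]
For $\lambda\ne0$ both $U$ and $V$ are positive almost everywhere, and the integrand is nondecreasing in $|2m-n|$. The case $\lambda=0$ is trivial.

It remains to find the $Q$-average of $(2m-n)^2$. This is $p_n$ for $\lambda_1=\dots=\lambda_r=1$, where $D(z)=(1-z)^{-2r}$. Twice the sum in (\ref{pn}) is the coefficient of $z^n$ in $2rz^2(1-z)^{-2r-2}$. Therefore
\[
p_n-n=2r\binom{n+2r-1}{n-2}\Big/\binom{n+2r-1}n=\frac{n(n-1)}{2r+1}.
\]

\end{document}
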